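# A short proof that zero is generically not in the global attractor of the 2D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foias, Jolly, Yang and Zhang proved that if zero lies in the global attractor of the periodic 2D Navier–Stokes equations, then the force lies in a logarithmic Gevrey class that is meagre in $C^\infty$. We give an elementary proof of a stronger statement: every such force is real analytic, and these forces form a nowhere dense set. The only a priori estimate used is the classical enstrophy bound.

## 1. Introduction

### Setting

Consider the Navier–Stokes equations on the two-dimensional torus,
$$
u'+Au+B(u,u)=g,\qquad A=-\Delta,\qquad B(u,u)=\mathcal P\big((u\cdot\nabla)u\big). \tag{1}
$$
Here $\mathcal P$ is the orthogonal projection onto the space $H$ of real, mean-zero, divergence-free $L^2$ vector fields, and $g\in H$ is independent of time.

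We take viscosity $1$ and period $2\pi$. For viscosity $\nu$ and period $2\pi/\kappa_0$, substitute $u=\nu\kappa_0\tilde u(\kappa_0x,\nu\kappa_0^2t)$ and $g=\nu^2\kappa_0^3\tilde g(\kappa_0x)$. This multiplies Fourier coefficients by constants, so it preserves all the classes and topologies below.

The indices $k,p,q$ always range over $\mathbb Z^2\setminus\{0\}$. We write
$$
v=\sum_k v_ke^{ik\cdot x},\qquad \|v\|^2=\sum_k|v_k|^2 .
$$

The global attractor $\mathcal A_g$ is the set of values taken by the bounded solutions $u:\mathbb R\to H$ of (1). Put
$$
Z=\{g\in H:\ 0\in\mathcal A_g\}.
$$
Let $\mathcal F=C^\infty\cap H$, with the Fréchet topology given by the norms $\|A^{m/2}\cdot\|$, $m\ge1$. For $b,r>0$ define
$$
E_{b,r}=\Big\{h\in H:\ \sum_k e^{2b\ln^2(|k|+e)}|h_k|^2\le r^2\Big\},\qquad E_b=\bigcup_{n=1}^\infty E_{b,n}\subset\mathcal F .
$$

### Previous results

Constantin asked for a proof that $Z=\{0\}$; see [4]. We do not settle that question. Dascaliuc, Foias and Jolly [2] observed that every $g\in Z$ is smooth. Foias, Jolly, Lan, Rupam, Yang and Zhang [3] proved that $\|A^{m/2}g\|\le Ce^{cm^2}$ for $g\in Z$, with $C$ and $c$ depending on $g$. The best result I know of is the main theorem of Foias, Jolly, Yang and Zhang.

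**Theorem A** ([4, Theorem 6.3]). *If $g\in Z$, then $g\in E_b$ for a specific $b>0$ depending on $g$, and $E_b=\bigcup_nE_{b,n}$ is meagre in $\mathcal F$. Consequently $Z$ is meagre in $\mathcal F$.*

The only earlier proof I know of has three stages.

1. Solutions are extended to complex time. Energy estimates of every Sobolev order are then alternated with Cauchy's formula for $g=u'(0)$, tracking the growth of the constants [3].
2. A frequency decomposition converts these bounds into membership in $E_b$ [4, Section 5].
3. A compact embedding and Riesz's theorem for locally convex spaces show that $E_b$ is meagre [4, Section 6].

### What is new

Let $\sigma=\sum_k|k|^{-5/2}$, a finite absolute constant.

**Theorem.**

**(a)** *Let $R>0$, $S=48\sigma^2R^4$ and $\tau=1/(4S)$. If $g\in Z$ and $\|g\|\le R$, then*
$$
\sum_k e^{\tau|k|}\sup_{v\in\mathcal A_g}|v_k|\le 2S,\qquad\text{and}\qquad |g_k|\le 4S^2|k|e^{-\tau|k|}\quad\text{for all }k.
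$$
*In particular, $g$ and all elements of $\mathcal A_g$ are real analytic.*

**(b)** *For every $b>0$ we have $Z\subset E_b$. Each $E_{b,r}$ is nowhere dense in $\mathcal F$, so $E_b$ is meagre in $\mathcal F$.*

**(c)** *$Z$ is nowhere dense in $\mathcal F$.*

Part (b) contains Theorem A, since it holds for every $b$. Parts (a) and (c) strengthen it.

The proof uses none of the three stages above. It rests on one observation: if a bounded solution passes through zero, then each Fourier coefficient of $g$ is an *average* of past values of the same coefficient of $B(u,u)$. This eliminates the force and leaves a convolution inequality for one sequence of nonnegative numbers.

The other ingredients have precedents. Mode-by-mode bounds for the Navier–Stokes equations were used by Le Jan and Sznitman [5] and by Mattingly and Sinai [7]. The induction on Fourier moments in Step 3 follows the method of Li and Bona [6] for the analyticity of solitary waves.

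### The classical input

We use the enstrophy bound
$$
\|v\|\le\|\nabla v\|\le\|g\|\qquad(v\in\mathcal A_g), \tag{2}
$$
which holds for every $g\in H$. We recall its derivation. In two dimensions, solutions defined on all of $\mathbb R$ are strong, and $B(u,u)$ is orthogonal to both $u$ and $Au$ (see [1]). Testing (1) with $u$ and with $Au$ gives
$$
\tfrac{d}{dt}\|u\|^2+\|\nabla u\|^2\le\|g\|^2,\qquad \tfrac{d}{dt}\|\nabla u\|^2+\|\nabla u\|^2\le\|g\|^2 .
$$
If $u$ is bounded in $H$, the first inequality provides times $t_j\to-\infty$ along which $\|\nabla u(t_j)\|$ is bounded. Applying Gronwall's lemma to the second from time $t_j$ and letting $j\to\infty$ gives (2).

## 2. Proof of (a)

Let $g\in Z$ with $\|g\|\le R$, and set
$$
a_k=\sup_{v\in\mathcal A_g}|v_k|,\qquad \beta_k=\sup_{v\in\mathcal A_g}|B(v,v)_k| .
$$
The coefficient $B(v,v)_k$ is the orthogonal projection onto $k^\perp$ of
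$$
i\sum_{p+q=k}(v_p\cdot q)\,v_q=i\sum_{p+q=k}(v_p\cdot k)\,v_q ,
$$
where the two sums agree because $v_p\cdot p=0$. By Cauchy–Schwarz and (2), the left side has modulus at most $\|v\|\,\|\nabla v\|\le R^2$. Estimating the right side term by term as well, we get
$$
\beta_k\le R^2,\qquad \beta_k\le|k|\sum_{p+q=k}a_pa_q . \tag{3}
$$

**Step 1: eliminating the force.** Let $v\in\mathcal A_g$, and let $u$ be a bounded solution on $\mathbb R$ with $u(0)=v$. The $k$-th mode of (1) reads
$$
\big(e^{|k|^2t}u_k\big)'=e^{|k|^2t}\big(g_k-B(u,u)_k\big).
$$
Since $u_k$ is bounded, integration over $(-\infty,0]$ gives
$$
g_k-|k|^2v_k=\int_{-\infty}^0|k|^2e^{|k|^2t}\,B(u(t),u(t))_k\,dt .
$$
The weight $|k|^2e^{|k|^2t}$ has integral $1$, and $u(t)\in\mathcal A_g$ for all $t$. Hence
$$
\big|g_k-|k|^2v_k\big|\le\beta_k\qquad\text{for every }v\in\mathcal A_g .
$$
By hypothesis we may take $v=0$, which gives
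$$
|g_k|\le\beta_k . \tag{4}
$$
The triangle inequality now yields $|k|^2a_k\le2\beta_k$. By (3),
$$
a_k\le\frac{2R^2}{|k|^2},\qquad |k|\,a_k\le2\sum_{p+q=k}a_pa_q . \tag{5}
$$
The differential equation plays no further role.

**Step 2: the sequence $(a_k)$ is summable.** If $p+q=k$ and $|p|\ge|q|$, then $|p|\ge|k|/2$, so
$$
|p|^2\ge(|k|/2)^{3/2}|q|^{1/2}\ge\tfrac13|k|^{3/2}|q|^{1/2}.
$$
Insert the first inequality of (5) into the second and use the symmetry between $p$ and $q$:
$$
a_k\le\frac{16R^4}{|k|}\sum_{\substack{p+q=k\\ |p|\ge|q|}}\frac1{|p|^2|q|^2}\le\frac{48\sigma R^4}{|k|^{5/2}} .
$$
Therefore $\sum_ka_k\le48\sigma^2R^4=S$.

**Step 3: exponential decay.** Put $M_n=\sum_k|k|^na_k\in[0,\infty]$. We claim that
$$
M_n\le n!\,2^nS^{n+1}\qquad(n\ge0).
$$
The case $n=0$ is Step 2. Suppose the claim holds up to $n$. By the second inequality of (5) and the binomial theorem,
$$
M_{n+1}\le2\sum_{p,q}(|p|+|q|)^na_pa_q=2\sum_{j=0}^n\binom njM_jM_{n-j}\le2(n+1)\cdot n!\,2^nS^{n+2}.
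$$
All terms are nonnegative, so the rearrangements are valid. This proves the claim.

Since $2S\tau=1/2$, it follows that
$$
\sum_ke^{\tau|k|}a_k=\sum_{n\ge0}\frac{\tau^nM_n}{n!}\le S\sum_{n\ge0}2^{-n}=2S .
$$
Finally, (4) and (3) give
$$
e^{\tau|k|}|g_k|\le|k|\sum_{p+q=k}\big(e^{\tau|p|}a_p\big)\big(e^{\tau|q|}a_q\big)\le4S^2|k| . \qquad\blacksquare
$$

## 3. Proof of (b) and (c)

**Lemma.** *Let $w_k>0$, and suppose that $|k|^mw_k\to0$ as $|k|\to\infty$ for every $m$. Then*
$$
K_w=\{h\in\mathcal F:\ |h_k|\le w_k\text{ for all }k\}
$$
*is closed and has empty interior in $\mathcal F$.*

*Proof.* The set is closed because each map $h\mapsto h_k$ is continuous. Given $h\in K_w$, consider the fields
$$
h+6w_{(j,0)}\,(0,\cos jx_1)\in\mathcal F,\qquad j=1,2,\dots
$$
They converge to $h$ in $\mathcal F$. None lies in $K_w$, because the coefficient of the $j$-th field at $(j,0)$ has modulus at least $2w_{(j,0)}$. $\blacksquare$

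*Proof of (b).* Since $\ln^2(|k|+e)=o(|k|)$, part (a) gives $Z\subset E_b$ for every $b>0$. Also $E_{b,r}\subset K_w$ with $w_k=re^{-b\ln^2(|k|+e)}$, so $E_{b,r}$ is nowhere dense by the lemma. $\blacksquare$

This completes the proof of Theorem A.

*Proof of (c).* Suppose that $Z$ is dense in a nonempty open set $U\subset\mathcal F$. The norm $\|\cdot\|$ is continuous on $\mathcal F$, so after shrinking $U$ we may assume that $U\subset\{h:\|h\|<R\}$ for some $R$. By (a), $Z\cap U\subset K_w$ with $w_k=4S^2|k|e^{-\tau|k|}$. Since $K_w$ is closed, $U\subset K_w$. This contradicts the lemma. $\blacksquare$

## 4. A remark on complex time

Complex time was not needed above, but the estimate in (a) transfers to it directly. For any $g\in H$, the classical time-analyticity theorem [1, Chapter 12] gives $\delta,N>0$ such that every bounded solution on $\mathbb R$ extends holomorphically to $|\operatorname{Im}\zeta|<\delta$, with values in the complexification of $H$ and with $\|u(\zeta)\|\le N$.

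Suppose that $g\in Z$ and $\|g\|\le R$. Then $|u_k|\le a_k\le N$ on the real axis, and $|u_k|\le N$ in the strip. The three-lines theorem and (a) give
$$
|u_k(\zeta)|\le(Na_k)^{1/2}\le(2NS)^{1/2}e^{-\tau|k|/2}\qquad(|\operatorname{Im}\zeta|\le\delta/2).
$$
So, for every $b>0$, the solutions on the attractor are uniformly bounded in $E_b$ on this smaller strip. This is a bound of the kind proved for one value of $b$ in [4, Theorem 7.3], with different constants.
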